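\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4-2}

\usepackage[hidelinks]{hyperref}

\newcommand{\sltwo}{\mathrm{SL}(2,\mathbb{R})}
\newcommand{\Mten}{M_{10}}
\newcommand{\Mel}{M_{11}}
\newcommand{\dd}{{\rm d}}
\newcommand{\cc}{{\rm c.c.}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cT}{{\cal T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Complete Type IIB Supergravity from a Topological Field Theory with Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Joung and Rosabal obtained the scalars and form fields of type IIB supergravity, on a fixed metric, as edge modes of an eleven-dimensional topological theory. We extend their action to the complete supergravity, with dynamical gravity and with fermions to all orders, and prove that it is exactly invariant under the 32 local supersymmetries. The action is covariant, has no auxiliary scalar or spectator field, and needs no boundary condition imposed by hand. Supersymmetry acts on the bulk as a gauge transformation, plus a term that vanishes on shell and contains an integral across an arbitrarily thin collar of the boundary. We show that no local term can take its place. The same integral gives an invertible change of variables that leads to the action of Dall'Agata, Lechner and Tonin.
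\end{abstract}

\maketitle

\subsection{Introduction}

A self-dual form is often easier to describe at the edge of a topological theory than on its own~\cite{Witten,BelovMoore,PSV,ACHST,EJM}. The bulk supplies the Bianchi identities, and a boundary term supplies the duality relations. Both then follow from one covariant variational principle.

Joung and Rosabal recently did this for all the scalars and form fields of type IIB supergravity, using a flat $\sltwo$ connection for the axion--dilaton~\cite{JR}. They have since treated massive type IIA~\cite{JR2}. In both works the metric is a background and there are no fermions. The democratic actions of Refs.~\cite{EJM,MV} are also bosonic. Rigid supersymmetry is understood for three-dimensional Chern--Simons theory with boundary~\cite{BvN,BT}, and symmetry topological field theories have been formulated in superspace~\cite{ADGP}. To our knowledge, however, no bulk--boundary action of this type has been given for a complete ten-dimensional supergravity.

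In ten dimensions, the field equations of type IIB~\cite{Schwarz,HoweWest} follow from covariant supersymmetric actions only after the field content is enlarged. The action of Dall'Agata, Lechner and Tonin (DLT)~\cite{DLT} uses the auxiliary scalar of Ref.~\cite{PST}, and is singular wherever the gradient of that scalar is null. Sen's action~\cite{Sen}, recently related to a doubled Chern--Simons theory~\cite{CSSen}, propagates an extra free four-form.

The topological bulk needs neither field, but it meets an obstacle of its own. Supersymmetry changes the Hodge star, and this leaves a variation quadratic in the duality relations. In an ordinary action, a term quadratic in a field equation is cancelled by shifting the corresponding field~\cite{HT}. Here that field is the boundary value of a bulk form, and it cannot be shifted without disturbing the bulk.

We show how to overcome this. Our main result is the action $S=S_{\rm TFT}+S_{\rm b}$ on an eleven-manifold $\Mel$ with boundary $\Mten$,
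\begin{align}
S_{\rm TFT}&=\int_{\Mel}\Big\{\tfrac12\pair{\Psi}{\dd\Psi}+\tfrac16\pair{\Psi}{[\Psi,\Psi]}\Big\}\,,
\label{eq:S11}\\
S_{\rm b}&=\int_{\Mten}\Big\{\sum_{p=1,3,7,9}\big[\bar F_p*F_p+(C_{10-p}\,\bar A_p+\cc)\big]
+\tfrac14F_5*F_5+\tfrac12C_5\,A_5-\tfrac12\,Q\,N+L_{\rm kin}+L_4\Big\}\,.
\label{eq:S10}
\end{align}
The bulk field $\Psi=(Q,A_1,A_3,A_5,A_7,A_9,N)$ and the action $S_{\rm TFT}$ are those of Ref.~\cite{JR}, in a complex basis. The zehnbein, gravitino and dilatino, $\varphi=(e^a,\psi,\lambda)$, live on $\Mten$. The $C_p$ are fermion bilinears and $F_p=A_p+C_p$. The term $L_{\rm kin}$ contains the kinetic terms of $\varphi$, and $L_4$ is quartic in the fermions. All boundary values are varied freely. We prove four statements.
\begin{enumerate}
\item[(i)] The boundary values of the stationary points of $S$ are, locally, precisely the solutions of complete type IIB supergravity.
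\item[(ii)] $S$ is invariant under the local supersymmetry transformations \eqref{eq:susy}, to all orders in the fermions and without use of any field equation.
\item[(iii)] An invertible change of variables, followed by the elimination of Lagrange multipliers, turns $S$ locally into the DLT action. A reduction to this action was anticipated in Ref.~\cite{JR} for the bosonic sector.
\item[(iv)] The transformations \eqref{eq:susy} contain one term that is nonlocal in the direction normal to $\Mten$. No local term can replace it.
\end{enumerate}
The supergravity input is the result of Ref.~\cite{DLT}, which we state next.

\subsection{Type IIB supergravity}

We work in Lorentzian signature, with the spinor and Hodge conventions of Ref.~\cite{DLT}, where $\sltwo$ appears as $\mathrm{SU}(1,1)$. Thus $*^2=1$ on odd forms, and $\alpha*\beta=\beta*\alpha$ for forms of equal degree. Wedge products are implicit. Our $\dd$ acts from the left and theirs from the right, so the two differ by a sign on odd forms. All bundles of internal symmetries are taken to be trivial, and all variations have compact support.

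The one-form $\psi$ and the zero-form $\lambda$ are complex Weyl spinors, with charges $1$ and $3$ under the local $\mathrm U(1)$. Writing $(\psi\Gamma_{[n]}\lambda)=\frac1{n!}e^{a_1}\cdots e^{a_n}\,\psi\Gamma_{a_1\dots a_n}\lambda$, and similarly for the other bilinears, one defines
\begin{gather}
C_1=2(\psi\lambda)\,,\qquad
C_3=(\bar\psi\Gamma_{[2]}\lambda)+\tfrac i2(\psi\Gamma_{[1]}\psi)\,,\qquad
C_5=(\bar\lambda\Gamma_{[5]}\lambda)-(\bar\psi\Gamma_{[3]}\psi)\,,\nonumber\\
C_7=(\bar\psi\Gamma_{[6]}\lambda)-\tfrac i2(\psi\Gamma_{[5]}\psi)\,,\qquad
C_9=2(\psi\Gamma_{[8]}\lambda)\,.
\label{eq:C}
\end{gather}
The potentials are a matrix $\cV=\left(\begin{smallmatrix}U&V\\ \bar V&\bar U\end{smallmatrix}\right)\in\mathrm{SU}(1,1)$, a complex two-form $B_2$ and a real four-form $B_4$. Their field strengths are
\begin{equation}
\cV^{-1}\dd\cV=\begin{pmatrix}2iQ&A_1\\ \bar A_1&-2iQ\end{pmatrix},\qquad
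A_3=\bar U\dd B_2+V\dd\bar B_2\,,\qquad
A_5=\dd B_4+X_5\,,
\label{eq:pot}
\end{equation}
with $X_5=i(B_2\,\dd\bar B_2-\bar B_2\,\dd B_2)$.

For a non-null one-form $v$, the five-form $F_5=A_5+C_5$ splits uniquely as $F_5=K_5+E_5$, with $*K_5=K_5$ and $v\,E_5=0$. DLT take $v=\dd a$, with $a$ an auxiliary scalar and $v^2<0$. Their action, Eq.~(4.7) of Ref.~\cite{DLT}, is
\begin{align}
S_{\rm DLT}=\int_{\Mten}\Big\{&L_{\rm kin}+L_4+\tfrac14\big(F_5*F_5-E_5*E_5\big)+\tfrac12C_5A_5+\tfrac12X_5\,\dd B_4\nonumber\\
&+\sum_{p=1,3}\big[2\bar F_p*F_p+(2\,C_{10-p}\bar A_p+C_{10-p}\bar C_p+\cc)\big]\Big\}\,,
\label{eq:DLT}
\end{align}
where $-E_5*E_5$ is their $f_4*f_4$. Here $L_{\rm kin}$ is the first line of their equation. It is the sum of the Einstein--Hilbert, Rarita--Schwinger and Dirac terms, built with the supercovariant spin connection $\omega(e,\psi)$ and the $\mathrm U(1)$ connection $Q$. The term $L_4$ collects the remaining terms of their equation, which are quartic in the fermions and depend only on $\varphi$. Since $L_{\rm kin}$ is affine in $Q$, we can write
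\begin{equation}
L_{\rm kin}+L_4=L_0(\varphi)-Q\,C_N\,.
\label{eq:CN}
\end{equation}
The real nine-form $C_N$ is the $\mathrm U(1)$ current of the fermions. Like the $C_p$, it is polynomial in $e^a$, $\psi$ and $\lambda$.

We use two results from Secs.~3 and 4 of Ref.~\cite{DLT}. First, the field equations of \eqref{eq:DLT} allow one to set $E_5=0$ locally, by the gauge symmetry $\delta B_4=\dd a\,\alpha_3$, and they are then the equations of type IIB supergravity. Second, \eqref{eq:DLT} is invariant under local supersymmetry, with $\delta_\eps a=0$ and
\begin{equation}
\delta_\eps e^a=i(\bar\psi\Gamma^a\eps-\bar\eps\Gamma^a\psi)\,,\qquad
\delta_\eps\lambda=\tfrac i2K^a\Gamma_a\bar\eps+\tfrac i{24}K^{abc}\Gamma_{abc}\eps\,,\qquad
\delta_\eps\psi=\cD\eps+\dots\,.
\label{eq:dphi}
\end{equation}
Here $K_1=F_1$, $K_3=F_3$, and $\cD$ contains $\omega$ and $Q$. The omitted terms are given by Eqs.~(2.39) and (4.30) of Ref.~\cite{DLT}. They contain $\eps$ undifferentiated, and are either linear in $K_3$ and $K_5$ or bilinear in the fermions. The potentials vary as
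\begin{equation}
\cV^{-1}\delta\cV=\begin{pmatrix}2i\Lambda_Q&\Lambda_1\\ \bar\Lambda_1&-2i\Lambda_Q\end{pmatrix},\qquad
\bar U\delta B_2+V\delta\bar B_2=\Lambda_3\,,\qquad
\delta B_4-i(\bar B_2\,\delta B_2-B_2\,\delta\bar B_2)=\Lambda_5\,,
\label{eq:dpot}
\end{equation}
with $\Lambda_Q=0$ and $\Lambda_p=-\iota_\eps C_p$. The superspace contraction $\iota_\eps$ replaces one $\psi$ by $\eps$. Its signs are such that $\delta\psi=\dd\eps$ induces $\delta C_p=\dd\,\iota_\eps C_p$ when $e^a$, $\psi$ and $\lambda$ are constant.

\subsection{Topological bulk}

In the bulk, the components of $\Psi$ are independent forms. The one-form $Q$, the five-form $A_5$ and the nine-form $N$ are real. The forms $A_1$ and $A_9$ are complex with charge $q=4$, and $A_3$ and $A_7$ are complex with charge $q=2$. The pairs $(Q,A_1)$ and $(N,A_9)$ make up the two $\mathfrak{sl}(2,\mathbb R)$-valued forms of Ref.~\cite{JR}. With $\cD=\dd+iqQ$, the curvature $\Theta=\dd\Psi+\frac12[\Psi,\Psi]$ has components
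\begin{align}
\Theta_Q&=\dd Q-\tfrac i2A_1\bar A_1\,,&
\Theta_1&=\cD A_1\,,\nonumber\\
\Theta_3&=\cD A_3-A_1\bar A_3\,,&
\Theta_5&=\dd A_5-2iA_3\bar A_3\,,\nonumber\\
\Theta_7&=\cD A_7+A_1\bar A_7+iA_3A_5\,,&
\Theta_9&=\cD A_9+\tfrac i4A_1N-A_3A_7\,,\nonumber\\
\Theta_N&=\dd N+(8iA_1\bar A_9+4iA_3\bar A_7+\cc)\,.
\label{eq:Theta}
\end{align}
These expressions define the Lie bracket. Subscripts label components in the Lie algebra, so $\Theta_p$ is a $(p+1)$-form and a gauge parameter $\Lambda_p$ is a $(p-1)$-form. The Gauss laws $\Theta=0$ are the Bianchi identities (2.18)--(2.24) of Ref.~\cite{DLT}, with $A_p=R_p$ and $N=-8i\hat R_9$. The invariant pairing is
\begin{equation}
\pair XY=-X_QY_N-X_NY_Q-X_5Y_5-2\sum_{p=1,3,7,9}\big(\bar X_pY_{10-p}+\cc\big)\,.
\label{eq:pairing}
\end{equation}
After an integration by parts, \eqref{eq:S11} becomes
\begin{align}
S_{\rm TFT}=&-\int_{\Mel}\Big\{N\Theta_Q+2\big(\bar A_9\Theta_1+\bar A_7\Theta_3+\cc\big)+\tfrac12A_5\,\dd A_5-2iA_5A_3\bar A_3\Big\}\nonumber\\
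&+\int_{\Mten}\Big\{\tfrac12QN+\big(\bar A_1A_9+\bar A_3A_7+\cc\big)\Big\}\,.
\label{eq:BF}
\end{align}
Its variation is
\begin{equation}
\delta S_{\rm TFT}=\int_{\Mel}\pair{\delta\Psi}{\Theta}+\tfrac12\int_{\Mten}\pair{\delta\Psi}{\Psi}\,.
\label{eq:dTFT}
\end{equation}
Gauge transformations are $\delta\Psi=D\Lambda\equiv\dd\Lambda+[\Psi,\Lambda]$, and $D\Theta=0$.

We call $Q,A_1,A_3,A_5$ the lower components of $\Psi$, and $A_7,A_9,N$ the upper ones. When the lower components have the form \eqref{eq:pot}, any variation of the potentials, parametrized as in \eqref{eq:dpot}, acts on them as $\delta\Psi=D\Lambda$.

\subsection{Boundary action}

The term $-\frac12QN$ in \eqref{eq:S10} cancels the corresponding term in \eqref{eq:BF}. Hence $S$ is invariant under the local $\mathrm U(1)$ with no restriction on the fields. If the fermions and $L_{\rm kin}$ are dropped and $N|_{\Mten}=0$ is imposed, $S$ is the Lorentzian form of the action of Ref.~\cite{JR}.

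It is useful to regard $S$ as one member of a family. At each point of $\Mten$, the boundary values of $\Psi$ form a vector space $\cP$. Since all components are odd forms, \eqref{eq:pairing} is a symplectic form on $\cP$, with values in ten-forms. Define the twist $\cT$ by
\begin{equation}
(\cT X)_p=*X_{10-p}\,,\qquad(\cT X)_Q=X_Q\,,\qquad(\cT X)_N=-X_N\,.
\end{equation}
Then $\cT^2=1$ and $\pair{X}{\cT Y}$ is symmetric, so the eigenspaces $\cP_\pm$ of $\cT$ are Lagrangian. Set $C=(0,C_1,\dots,C_9,C_N)$ and $F=\Psi+C$.

Let $W$ be any Lagrangian complement of $\cP_+$, and decompose
\begin{equation}
F=K+E\,,\qquad K\in\cP_+\,,\qquad E\in W\,.
\label{eq:split}
\end{equation}
This extends the definition of $K_5$ in Ref.~\cite{DLT} to all components. Define
\begin{equation}
S_W=S_{\rm TFT}+\int_{\Mten}\Big\{\tfrac12\pair KE+\tfrac12\pair\Psi C+L_0\Big\}\,.
\label{eq:SW}
\end{equation}
If $\cT_W$ equals $+1$ on $\cP_+$ and $-1$ on $W$, then $\frac12\pair KE=-\frac14\pair{F}{\cT_WF}$. For $W=\cP_-$ we have $\cT_W=\cT$, and \eqref{eq:CN} and \eqref{eq:pairing} give $S_{\cP_-}=S$.

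Varying $\Psi$ at fixed $\varphi$, the boundary terms combine into $\frac12\pair{\delta\Psi}{(1-\cT_W)F}$, so that
\begin{equation}
\delta S_W=\int_{\Mel}\pair{\delta\Psi}{\Theta}+\int_{\Mten}\pair{\delta\Psi}{E}\,.
\label{eq:dPsi}
\end{equation}
For every $W$, the equations for $\Psi$ are therefore $\Theta=0$ and $E=0$. The latter reads
\begin{equation}
F_9=*F_1\,,\qquad F_7=*F_3\,,\qquad F_5=*F_5\,,\qquad N=-C_N\,.
\label{eq:dual}
\end{equation}
These are the supercovariant duality relations. The last one replaces the Dirichlet condition of Ref.~\cite{JR}, and is now a field equation.

All that follows rests on one formula. For $\delta\Psi=D\Lambda$, with arbitrary $\Lambda$, and for arbitrary $\delta\varphi$,
\begin{equation}
\delta S_W=I[K,\varphi;\Lambda,\delta\varphi]-\int_{\Mten}\Big\{\tfrac14\pair{E}{\delta\cT_W\,E}+\tfrac12\pair{\Lambda}{[E,E]}\Big\}\,,
\label{eq:master}
\end{equation}
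where
\begin{equation}
I=\int_{\Mten}\Big\{\pair{\Lambda}{\Theta(K-C)}-\tfrac14\pair{K}{\delta\cT\,K}-\pair{\delta C}{K}+\tfrac12\pair{\delta C}{C}+\delta L_0\Big\}\,.
\label{eq:I}
\end{equation}
Here $\Theta(K-C)$ is the curvature of the boundary field $K-C$. There is no term linear in $E$, and $I$ depends on $W$ only through $K$.

To derive this, consider first $\delta\Psi=D\Lambda$. Since $D\Theta=0$, \eqref{eq:dPsi} gives $\int_{\Mten}\{\pair\Lambda\Theta+\pair{D\Lambda}{E}\}$. On $\Mten$, write $\Psi=(K-C)+E$, and let $D'$ be the covariant derivative of $K-C$. Then
\begin{equation}
\Theta=\Theta(K-C)+D'E+\tfrac12[E,E]\,,\qquad
\pair{D\Lambda}{E}=\pair{D'\Lambda}{E}-\pair{\Lambda}{[E,E]}\,.
\end{equation}
The terms linear in $E$ add up to $\dd\pair\Lambda E$ and integrate to zero. This gives the two terms in \eqref{eq:master} and \eqref{eq:I} that contain $\Lambda$.

Next vary $\varphi$. The boundary Lagrangian changes by
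\begin{equation}
-\tfrac14\pair{F}{\delta\cT_W\,F}-\pair{\delta C}{K}+\tfrac12\pair{\delta C}{C}+\delta L_0\,.
\end{equation}
The map $\delta\cT_W$ anticommutes with $\cT_W$, so it exchanges $\cP_+$ and $W$. Both spaces are Lagrangian, so the first term has no part that mixes $K$ with $E$. Finally, extend $K$ to a family $\tilde K(\varphi)\in\cP_+(\varphi)$. Varying $\cT_W\tilde K=\tilde K$ gives $\pair{K}{\delta\cT_W\,K}=2\pair{K}{\delta\tilde K}$, which does not depend on $W$. This proves \eqref{eq:master}.

\subsection{Boundary reduction}

A nowhere null one-form $v$ on $\Mten$ defines a second complement $W_v$ of $\cP_+$. It is spanned by the upper components and by the five-forms divisible by $v$. We write $S_v=S_{W_v}$. In this case
\begin{equation}
K=(Q,F_1,F_3,K_5,*F_3,*F_1,0)\,,\qquad
E=(0,0,0,E_5,F_7-*F_3,F_9-*F_1,N+C_N)\,.
\end{equation}
The space $W_v$ does not depend on $\varphi$, so $\delta\cT_{W_v}E=0$ at fixed $v$. Moreover $[E,E]=0$, because \eqref{eq:Theta} has no term bilinear in $A_5,A_7,A_9,N$. Equation \eqref{eq:master} therefore reduces to
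\begin{equation}
\delta S_v=I[K,\varphi;\Lambda,\delta\varphi]\,.
\label{eq:masterv}
\end{equation}

Using $F_5*F_5=E_5*E_5-2K_5E_5$, we find
\begin{align}
\tfrac12\pair KE+\tfrac12\pair\Psi C={}&-\tfrac12QN-QC_N+\tfrac14\big(F_5*F_5-E_5*E_5\big)+\tfrac12C_5A_5\nonumber\\
&+\sum_{p=1,3}\big[2\bar F_p*F_p+(2\,C_{10-p}\bar A_p+C_{10-p}\bar C_p-\bar A_pA_{10-p}+\cc)\big]\,.
\end{align}
The terms that contain upper components cancel the second line of \eqref{eq:BF}. Now let the lower components have the form \eqref{eq:pot} in the bulk. Then $2iA_3\bar A_3=\dd X_5$ and $X_5\,\dd X_5=0$, so the first line of \eqref{eq:BF} equals $\frac12\int_{\Mel}A_5\,\dd X_5=\frac12\int_{\Mten}X_5\,\dd B_4$. For $v=\dd a$ and arbitrary upper components, we conclude that
\begin{equation}
S_v=S_{\rm DLT}\qquad\text{on the configurations \eqref{eq:pot}.}
\label{eq:SvDLT}
\end{equation}

This restriction can also be reached by eliminating Lagrange multipliers, by the method of Ref.~\cite{ACHST}. Extend $a$ locally to the bulk. Then $S_v$ is affine under shifts of the upper components and under $A_5\to A_5+\dd a\,c_4$. By \eqref{eq:dPsi}, these shifts produce no boundary term, and they impose $\Theta_Q=\Theta_1=\Theta_3=0$ and $\dd a\,\Theta_5=0$. The local solution is \eqref{eq:pot}, up to a term $\dd a\,c_4$ in $A_5$ that drops out of the action.

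We can now prove (i). By \eqref{eq:dPsi} and \eqref{eq:master}, the boundary value of a stationary point of $S$ is $\Psi=K-C$, where $K\in\cP_+$ obeys
\begin{equation}
\Theta(K-C)=0\,,\qquad I[K,\varphi;0,\delta\varphi]=0\quad\text{for all }\delta\varphi\,.
\label{eq:eom}
\end{equation}
Conversely, a solution of \eqref{eq:eom} extends to a neighborhood of the boundary by pull-back.

By \eqref{eq:masterv} and \eqref{eq:SvDLT}, the DLT equations for $\varphi$ and the potentials state that $I$ vanishes for all $\delta\varphi$ and all $\Lambda_Q,\Lambda_1,\Lambda_3,\Lambda_5$. These parameters give the components $N,9,7,5$ of $\Theta(K-C)=0$, and the other components hold by \eqref{eq:pot}. Thus every DLT solution solves \eqref{eq:eom}. In the other direction, a solution of \eqref{eq:eom} has local potentials, for which $E_5=0$. It solves all the DLT equations, since the equation for $a$ is satisfied when $E_5=0$. This proves (i).

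\subsection{The supersymmetry identity}

The invariance of $S_{\rm DLT}$ concerns field strengths that come from potentials, whereas the fields in $S$ obey no Bianchi identity. We therefore need the following stronger statement. Let $\delta_\eps\varphi$ be given by \eqref{eq:dphi}, with $Q,K_1,K_3,K_5$ now read as components of an arbitrary $K\in\cP_+$. Then
\begin{equation}
I[K,\varphi;-\iota_\eps C,\delta_\eps\varphi]=0\qquad\text{for all }K,\ \varphi\text{ and }\eps\,.
\label{eq:identity}
\end{equation}

For the proof, integrate by parts to write the left side as $\int_{\Mten}r$, where $r$ is linear in the undifferentiated $\eps$. Assign weight $0$ to $e^a$, $\frac12$ to $\psi$ and $\lambda$, $-\frac12$ to $\eps$, and $1$ to $K$ and to each derivative. Then $r$ has weight $2$, is polynomial in everything except the undifferentiated zehnbein, and contains at least one fermion besides $\eps$. It follows that $r$ contains no second derivatives of $K$ and is affine in the first derivatives $\partial K$. The coefficient of $\partial K$ is bilinear in $\eps$ and the undifferentiated fermions, and otherwise depends only on $e^a$. Here $\partial K$ denotes the derivatives of the independent frame components of $K$.

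Let $\Theta'=(\Theta_Q,\Theta_1,\Theta_3,\Theta_5)$ be the lower components of $\Theta(K-C)$. We proceed in three steps.

\emph{Step 1.} We show that $r$ vanishes at any point $x$ where
\begin{equation}
\Theta_Q=\Theta_1=\Theta_3=0\,,\qquad\Theta_5=v\,\beta_5\,,
\label{eq:locus}
\end{equation}
for some five-form $\beta_5$ and some covector $v$ with $v^2<0$.

Choose $a$ with $\dd a=v$ at $x$, and a four-form $c_4$ with $c_4=0$ and $\dd c_4=\beta_5$ at $x$. Adding $\dd a\,c_4$ to the five-form component of $K-C$ gives lower components that satisfy their Gauss laws at $x$. Their values and first derivatives at $x$ are therefore those of field strengths \eqref{eq:pot}. Indeed, the second derivatives of the potentials can reproduce any first derivatives of the field strengths that obey the Gauss laws at that point.

Since $\dd a\,c_4\in W_v$, the projection \eqref{eq:split} along $W_v$ for these potentials agrees with the given $K$ to first order at $x$. By \eqref{eq:masterv} and \eqref{eq:SvDLT}, $\int r=\delta_\eps S_{\rm DLT}=0$ on this configuration for every $\eps$. Hence $r(x)=0$.

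\emph{Step 2.} Fix $K(x)$ and the fields $\varphi$. The map $\partial K\mapsto\Theta'$ is affine, and its linear part, the exterior derivative, depends only on $e^a$. This map is onto. For $Q$, $K_1$ and $K_3$ this is clear, since they are unconstrained. For $K_5$, let $k$ be a non-null covector. Every five-form is a self-dual form plus a multiple of $k$, so the products $k\,K_5$ exhaust the six-forms divisible by $k$. As $k$ varies over an open set, these span all six-forms.

By Step 1 with $\beta_5=0$, the affine function $r$ vanishes wherever $\Theta'=0$. Therefore
\begin{equation}
r=\pair{\rho}{\Theta'}\,,
\end{equation}
where $\rho$ has components $\rho_5,\rho_7,\rho_9,\rho_N$. It is fixed by the coefficient of $\partial K$, so it is bilinear in $\eps$ and the undifferentiated fermions and otherwise depends only on $e^a$.

Neither $r$ nor $\rho$ depends on $v$. Step 1 then gives $\rho_5\,v\,\beta_5=0$ for all $\beta_5$ and for all $v$ in an open cone, and so $\rho_5=0$. Thus $\rho$ has only upper components, and \eqref{eq:identity} holds with $-\iota_\eps C$ replaced by $\Lambda'=-\iota_\eps C-\rho$.

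\emph{Step 3.} It remains to show that $\rho=0$. By \eqref{eq:masterv}, the transformation $(D\Lambda',\delta_\eps\varphi)$ is a symmetry of $S_v$. On a solution, it must therefore preserve $E=0$.

Take $\Mel$ to be a half-space, with $\Psi=0$ and $e^a$ constant. Let $\psi$ and $\lambda$ be arbitrary constants multiplied by a single Grassmann parameter. All their bilinears vanish, so this is an exact solution. On it, $\delta_\eps\psi=\dd\eps$ and $\delta_\eps\lambda=0$, and hence
\begin{equation}
\delta F=\dd\Lambda'+\dd\,\iota_\eps C=-\dd\rho\,.
\end{equation}
This variation lies in $W_v$, and $F=0$ on the solution, so $\delta E=-\dd\rho$. Thus $\dd\rho=0$ for every $\eps(x)$. The components of $\rho$ have degree less than ten and are linear in $\eps$ with constant coefficients, so they vanish. Since $\rho$ is linear in the fermions, and their values were arbitrary, $\rho=0$ identically. This proves \eqref{eq:identity}.

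Together with \eqref{eq:masterv}, the identity shows that $S_v$ is locally supersymmetric for every nowhere null $v$, closed or not. The transformations are \eqref{eq:dphi} and $\delta\Psi=D\Lambda$, where $\Lambda$ is any extension of $-\iota_\eps C$ to the bulk. As in Ref.~\cite{DLT}, $v$ is inert.

\subsection{Local supersymmetry}

We return to the covariant action $S$, for which $K=\frac12(1+\cT)F$ and $E=\frac12(1-\cT)F$. With $\Lambda=-\iota_\eps C$ on $\Mten$, \eqref{eq:master} and \eqref{eq:identity} leave
\begin{equation}
\delta S=-\int_{\Mten}\pair{M_\eps E}{E}\,,\qquad
M_\eps X=-\tfrac14\,\delta_\eps\cT\,X+\tfrac12[\Lambda,X]\,.
\label{eq:remainder}
\end{equation}
The form $\pair{M_\eps X}{Y}$ is symmetric on $\cP$. We now show that any remainder of this kind can be cancelled.

Choose a collar $\Mten\times[0,1]$ of the boundary, with $t$ increasing inward, and a smooth function $\chi(t)$ with $\chi(0)=1$ that vanishes near $t=1$. The contraction $\Theta_t=\iota_{\partial_t}\Theta$ takes values in $\cP$. For any linear map $M$ on $\cP$ such that $m(X,Y)=\pair{MX}{Y}$ is symmetric, define the tangential variation
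\begin{equation}
\xi[M](t)=\chi(t)\,M\big(2G(t)-G(1)\big)\,,\qquad
G(t)=E+\int_0^t\dd t'\,\chi(t')\,\Theta_t(t')\,.
\label{eq:xi}
\end{equation}
It is smooth, is supported in the collar, and vanishes on shell.

With the orientation of Stokes' theorem, $\int_{\Mel}\pair\xi\Theta=\int_{\Mten}\int_0^1\dd t\,\pair{\xi}{\Theta_t}$. Write $G_0=G(0)=E$ and $G_1=G(1)$, and note that $\partial_tG=\chi\Theta_t$. The bulk and boundary integrands in \eqref{eq:dPsi} are then
\begin{align}
\int_0^1\dd t\;m(2G-G_1,\partial_tG)&=m(G_1,G_0)-m(G_0,G_0)\,,\nonumber\\
m(2G_0-G_1,G_0)&=2\,m(G_0,G_0)-m(G_1,G_0)\,.
\end{align}
The dependence on the bulk cancels in their sum. For every $W$, and with the corresponding $E$ in \eqref{eq:xi}, we obtain
\begin{equation}
\delta\Psi=\xi[M]\quad\Longrightarrow\quad\delta S_W=\int_{\Mten}\pair{ME}{E}\,.
\label{eq:collar}
\end{equation}

Comparing with \eqref{eq:remainder}, we conclude that $S$ is invariant under
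\begin{equation}
\boxed{\ \delta\Psi=-D(\chi\,\iota_\eps C)+\xi[M_\eps]\,,\qquad
\delta\varphi=\delta_\eps\varphi\big|_{K=\frac12(1+\cT)F}\ }
\label{eq:susy}
\end{equation}
where $\iota_\eps C$ is pulled back to the collar. This proves (ii). On shell, $\xi$ vanishes, and \eqref{eq:susy} restricts on $\Mten$ to the standard transformations of type IIB supergravity. The collar may be as thin as one likes, and it does not enter the action.

The same construction removes the difference between $S$ and $S_v$. The complement $W_v$ is the graph $\{Y+TY:Y\in\cP_-\}$ of a map $T:\cP_-\to\cP_+$, which we extend by zero on $\cP_+$. Then $T^2=0$, and $\pair{TX}{Y}$ is symmetric because $W_v$ is Lagrangian. The graphs of $sT$, for $0\le s\le1$, are also Lagrangian complements. Their actions and boundary equations are
\begin{equation}
S_s=S-\frac s2\int_{\Mten}\pair{TE}{E}\,,\qquad E_s=E+s\,TE\,,
\end{equation}
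with $E$ defined by $\cP_-$. Thus $S_0=S$ and $S_1=S_v$.

Consider the flow $\partial_s\Psi=\xi[T/2]$ at fixed $\varphi$. Since $T^2=0$, it does not matter whether $\xi$ is built from $E$ or from $E_s$. By \eqref{eq:collar},
\begin{equation}
\frac{\dd}{\dd s}S_s[\Psi(s)]=-\frac12\int_{\Mten}\pair{TE}{E}+\frac12\int_{\Mten}\pair{TE_s}{E_s}=0\,.
\end{equation}

To see that the flow exists, write $\Psi=\Psi_\parallel+\dd t\,\Psi_t$. The flow leaves $\Psi_t$ fixed, and
\begin{equation}
\Theta_t=\partial_t\Psi_\parallel-\dd_\parallel\Psi_t+[\Psi_t,\Psi_\parallel]\,.
\end{equation}
The integral in \eqref{eq:xi} removes the derivative $\partial_t$ after an integration by parts. At each point of $\Mten$, the flow is therefore an inhomogeneous linear equation for $\Psi_\parallel(t)$. Its generator is bounded on $C^k([0,1])$ for every $k$, and depends smoothly on that point. It exponentiates to an invertible map $\Phi$ on smooth fields, with
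\begin{equation}
S_v\circ\Phi=S\,.
\end{equation}
The map $\Phi$ is the identity outside the collar and fixes every solution. Together with the reduction of $S_v$ described after \eqref{eq:SvDLT}, this proves (iii).

\subsection{Obstruction to locality}

The boundary value of \eqref{eq:susy} depends on the interior through $G(1)$. We now prove (iv), in the following precise form. There is no symmetry of $S$, linear in an arbitrary spinor $\eps(x)$, with both of these properties:
\begin{enumerate}
\item[(a)] At each $x\in\Mten$, the variations $\delta\varphi$ and $\delta\Psi|_{\Mten}$ depend only on the fields, on $\eps$, and on finitely many of their derivatives at $x$, normal derivatives included.
\item[(b)] At zeroth order in the fermions, $\delta\psi_m=\nabla_m\eps+Z_m\eps$, where $Z_m$ is real-linear and does not differentiate $\eps$.
\end{enumerate}
No assumption is made on the form of $\delta\Psi$ in the interior.

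Suppose that such a symmetry exists, and let $\Psi$ be flat. Vary the identity $\delta S=0$ by a change $\eta$ of $\Psi$ supported in the interior. By (a), the boundary terms are unaffected. Since $\Theta=0$, what remains is $\int_{\Mel}\pair{\delta\Psi}{D\eta}=0$. Hence $D\,\delta\Psi=0$.

Now let $\eps$ be supported in a small ball of $\Mten$. In this ball, take the metric and five-form of $\mathrm{AdS}_5\times S^5$, but reverse the sign of the $\mathrm{AdS}_5$ component of the flux. Then $A_5$ is closed and \emph{anti}-self-dual. Extend it to $\Mel$ as an exact form, and set the other components of $\Psi$ to zero. This $\Psi$ is flat. At zeroth order in the fermions it has $K=0$ and $E=A_5\neq0$ in the ball.

Consider $\delta S$ at first order in the fermions. The term with $\delta e^a$ vanishes, because reversing the flux does not change the stress tensor and Einstein's equation still holds. The term with $\delta\Psi$ is $-\int_{\Mten}\delta A_5\,A_5$. Here $\delta A_5$ is closed, because $D\,\delta\Psi=0$, and it has compact support in the ball by (a). It is therefore the differential of a compactly supported four-form, and this term vanishes too.

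Only the variations of the fermions remain. By \eqref{eq:I}, the fermions couple to $\Psi$ through $K$, which is zero, so their linearized equations are the free ones. Invariance then requires
\begin{equation}
\Gamma^{mnp}\nabla_n\big(\nabla_p\eps+Z_p\eps\big)=0\qquad\text{for all }\eps\,.
\end{equation}
The terms with one derivative of $\eps$ give $\Gamma^{mnp}Z_p=0$. Contracting with $\Gamma_m$ and then with $\Gamma_n$ gives $\Gamma^{np}Z_p=0$ and $\Gamma^pZ_p=0$, and hence $Z_p=0$. The remaining term is proportional to $(R^{mn}-\frac12g^{mn}R)\,\Gamma_n\eps$, which does not vanish on $\mathrm{AdS}_5\times S^5$. This contradiction proves (iv).

The conclusion is unchanged if one adds to $S_{\rm b}$ any Lorentz-invariant quadratic form in $E$ with constant coefficients. An anti-self-dual five-form has no invariant pairing with itself or with the other components of $E$, so such a term does not contribute to the argument.

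\subsection{Discussion}

The topological formulation of Ref.~\cite{JR} thus extends to the whole of type IIB supergravity, with the bulk left unchanged. The action $S$ is covariant and uses no reference structure, but its supersymmetry reaches into a collar. The action $S_v$ has local supersymmetry transformations, but depends on a one-form $v$. Statement (iv) shows that this choice cannot be avoided by a better transformation law for $S$. The map $\Phi$ shows that the two actions describe the same theory off shell.

Neither \eqref{eq:S10} nor \eqref{eq:susy} contains the coset representative or a potential. A single supersymmetric action therefore covers all the S-duality monodromies that Ref.~\cite{JR} describes as holonomies of the flat connection. On solutions, supersymmetry acts on that connection as a gauge transformation, and so preserves the conjugacy class of each holonomy.

Our results are classical, and they rest on the invariance of the DLT action, which we have cited and not recomputed. The action is invariant off shell, but we do not claim that the supersymmetry algebra closes off shell. The zehnbein and the fermions are boundary fields, not edge modes. Whether a given boundary solution extends over all of $\Mel$ is a topological question, as it already is in the bosonic theory.

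Equations \eqref{eq:master} and \eqref{eq:collar} use only the invariant pairing and the Lagrangian splitting of the boundary values. We therefore expect the method to apply to the chiral supergravities in six dimensions. With the signs required for even forms, it should also supply the fermions of the type IIA action of Ref.~\cite{JR2}.

\end{document}
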